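\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,colonequals,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{icon}{Conjecture}
\newtheorem{chunk}[equation]{}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\kon}[2]{\operatorname{K}_0(#1\text{ on }#2)}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bsa}{\boldsymbol a}
\newcommand{\bsx}{\boldsymbol x}
\newcommand{\pos}[1]{[\![#1]\!]}
\newcommand{\lra}{\longrightarrow}

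\begin{document}

\title[Lengths and Betti numbers]{Lengths and Betti numbers of perfect modules\\ over Cohen-Macaulay rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a module of finite length and finite projective dimension over a local ring $R$ of dimension $d$. Iyengar, Ma, and Walker proved that the length of $M$ is at least $\beta_i(M)e(R)/\binom di$, for each $i$, when $R$ is a strict complete intersection, and left open whether this is so for every Cohen-Macaulay ring. It is shown here that it is not. All of these bounds fail simultaneously in every dimension $d\ge 3$. They fail over a normal domain with an isolated singularity, and over Gorenstein rings they fail by a factor exponential in $d$. The construction rests on a one-parameter family of modules whose special member attains the bounds and whose general member has a summand of Dutta-Hochster-McLaughlin type.
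\end{abstract}

\keywords{Betti number, finite projective dimension, length conjecture, matrix factorization, multiplicity}
\subjclass[2020]{13H15 (primary); 13C14, 13D02, 13D15 (secondary)}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The question behind this paper is:
\begin{quote}
Given the multiplicity of a local ring and the Betti numbers of a module of finite projective dimension over it, how short can the module be?
\end{quote}
Let $R$ be a Cohen-Macaulay local ring of dimension $d$ and multiplicity $e(R)$. If a system of parameters generates a reduction of the maximal ideal, then a direct sum of $B$ copies of the quotient by it has length $Be(R)$ and Betti numbers $B\binom di$. One expects that no module $M$ of finite length and finite projective dimension does better, that is to say, that
\begin{equation}
\label{eq:main}
\binom di\,\ell_R(M)\ge \beta^R_i(M)\,e(R)\qquad\text{for } 0\le i\le d\,.
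\end{equation}
For $i=0$ this reads $\ell_R(M)\ge\nu_R(M)e(R)$, where $\nu_R(M)$ is the minimal number of generators. It thus implies the following statement from \cite{IMW}, now called the length conjecture.

\begin{icon}
\label{con:length}
If $M\ne 0$ has finite projective dimension, then $\ell_R(M)\ge e(R)$.
\end{icon}

Iyengar, Ma, and Walker \cite{IMW} prove \eqref{eq:main} for strict complete intersections, for rings of minimal multiplicity, and in dimension at most one. For standard graded rings of positive characteristic they prove it with the Dutta multiplicity in place of the length. They note that the version for Euler characteristics of complexes is false over some rings that are not Cohen-Macaulay, by an example of Roberts \cite{Roberts}, and they leave open the Cohen-Macaulay case \cite[\S3]{IMW}.

Their method needs Ulrich modules, or asymptotic substitutes, and these need not exist \cite{Yhee,IMWZ}. That limits the method without refuting the inequalities. Since then, the recent proof of Lech's conjecture \cite{OpenAI} has given a lower bound for Dutta multiplicities that yields Conjecture~\ref{con:length} for complete intersections; see \cite{KC}. The main result here is that the inequalities \eqref{eq:main} are false.

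\begin{ithm}
\label{intro:cm}
Let $k$ be an infinite field and $d\ge 3$. There exist a complete Cohen-Macaulay local $k$-algebra $R$ of dimension $d$ with residue field $k$, an $R$-module $M$ of finite length, and an integer $B\ge 1$ such that
\[
\beta^R_i(M)=B\binom di\quad\text{for all $i$}\qquad\text{and}\qquad \ell_R(M)<B\,e(R)\,.
\]
Thus $M$ has finite projective dimension and \eqref{eq:main} fails for every $0\le i\le d$.
\end{ithm}

The Gorenstein property does not restore the inequalities, even up to a factor that is subexponential in the dimension.

\begin{ithm}
\label{intro:gor}
Let $k$ be an infinite field. There is a real number $c<1$ such that, for each $d\ge 5$, one can choose the ring in Theorem~\ref{intro:cm} to be Gorenstein and the module to satisfy
\[
\ell_R(M)\le c^{\,d}\,B\,e(R)\,.
\]
In particular, the infimum of $\ell_R(M)/\nu_R(M)e(R)$ over Gorenstein local rings and their nonzero modules of finite projective dimension is zero.
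\end{ithm}

Nor is the failure caused by nilpotent elements or by reducibility.

\begin{ithm}
\label{intro:normal}
When $k$ is algebraically closed of characteristic zero and $d=3$, one can choose the ring in Theorem~\ref{intro:cm} to be a normal domain with an isolated singularity.
\end{ithm}

Conjecture~\ref{con:length} is neither proved nor disproved in this paper. What the results show is that, if it is true, its proof cannot be of the kind given in \cite{IMW}, in which each generator of $M$ contributes $e(R)$ to the length.

Here is an outline of the argument. We construct a hypersurface $A$ of dimension $d+1$ and a perfect $A$-module $Z$ of dimension one with two very different slices. The first, $Z/tZ$, satisfies \eqref{eq:main} with equality. The second, $Z/hZ$, behaves like the module of Dutta, Hochster, and McLaughlin \cite{DHM}: its tensor product with a certain maximal Cohen-Macaulay module $P$ is shorter than the rank of $P$ predicts. Suitable formal differences $b[P/hP]-a[A/hA]$ then have bounded multiplicity and arbitrarily negative intersection number with $Z$. Such a difference is not the class of a Cohen-Macaulay module, but we turn it into one by adding a large multiple of $[A/tA]$. This costs nothing, because equality holds on the first slice. The main work is to have both slices in one family; this takes up Sections~\ref{se:delta}--\ref{se:linear}.

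The use of the localization theorem in K-theory to produce modules like that of \cite{DHM} is due to Roberts and Srinivas \cite{RS}. The invariant of Section~\ref{se:delta} is a relative of Hochster's theta invariant \cite{Hochster}. The idea of exploiting the module of \cite{DHM} by adding a second component to the ring appears in Ma's counterexamples to conjectures of Peskine and Szpiro \cite{Ma}; see also \cite{KC}. There the components are patched together, whereas here they are cut from one ambient hypersurface.

\section{Hypersurfaces of multiplicity two}
\label{se:quadrics}

In this section we fix notation and prove two lemmas about quadrics. Throughout, $k$ is an infinite field, $r\in\{1,2\}$, and, until Section~\ref{se:examples}, $d\colonequals 2r+1$. The case $r=2$ is needed only for Theorem~\ref{intro:gor}. For standard facts on multiplicities and Cohen-Macaulay modules see \cite{BH}.

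\begin{chunk}
Let $\bsx\colonequals x_1,\dots,x_{2r}$ and $u$ be indeterminates. For $r=1$ set $X\colonequals x_1$, $X'\colonequals x_2$, and $q\colonequals x_1x_2$. For $r=2$ let $X$ be the generic $2\times 2$ matrix in $\bsx$, let $X'$ be its adjugate, and set $q\colonequals\det X$. In both cases $XX'=X'X=qI_r$. Given an element $g$, set
\[
f_g\colonequals q+u(u+g)\,,\qquad
\phi_g\colonequals\begin{pmatrix}uI_r&X\\X'&-(u+g)I_r\end{pmatrix},\qquad
\psi_g\colonequals\phi_g+gI_{2r}\,.
\]
Then $\phi_g\psi_g=\psi_g\phi_g=f_gI_{2r}$, and both matrices have determinant $\pm f_g^r$.
\end{chunk}

\begin{chunk}
\label{ch:PQ}
For a nonzero nonunit $g\in k\pos{s,t}$, set
\[
A_g\colonequals k\pos{\bsx,u,s,t}/(f_g)\,,\qquad P\colonequals\coker\phi_g\,,\qquad Q\colonequals\coker\psi_g\,.
\]
The ring $A_g$ has dimension $d+1$. A prime containing $f_g$ and its derivatives in $\bsx$ and $u$ contains $\bsx$, $u$, and $g$. So $A_g$ is regular outside the curve $V(\bsx,u,g)$, and is a normal domain. The modules $P$ and $Q$ are maximal Cohen-Macaulay of rank $r$ and are locally free outside that curve. They have minimal resolutions of period two, given by $\phi\colonequals\phi_g$ and $\psi\colonequals\psi_g$; see \cite{Eisenbud}. We use the following properties.
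\begin{enumerate}[\quad\rm(a)]
\item There is an exact sequence $0\to Q\to A_g^{2r}\to P\to 0$, with $Q$ identified with $\im\phi$. The matrix $\phi$ acts as $-g$ on $Q$ and as $0$ on $P$.
\item For any module $M$, the groups $\tor_1(M,P)$ and $\tor_1(M,Q)$ are $\Ker\phi/\im\psi$ and $\Ker\psi/\im\phi$, computed on $M^{2r}$. By periodicity they vanish when $M$ has finite projective dimension.
\item If $a$ divides $g$, then $P/aP=Q/aQ$.
\item If $r=2$, then $P^*\cong P$ and $Q^*\cong Q$, where $(-)^*\colonequals\Hom(-,A_g)$.
\end{enumerate}
To see (d), note that $P^*\cong\coker\phi^{\mathsf T}$, and that conjugation by $\diag(J,J)$, with $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, takes $\phi^{\mathsf T}$ to $\phi$ and $\psi^{\mathsf T}$ to $\psi$.
\end{chunk}

The next two lemmas concern the case $g=0$, and so the graded ring
\[
T_0\colonequals k[\bsx,u]/(q+u^2)\,.
\]

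\begin{lemma}
\label{le:odd}
For the $T_0$-module $E_0\colonequals\coker\phi_0$, the length of $\tor_1^{T_0}(E_0,E_0)$ is odd.
\end{lemma}

\begin{proof}
The length is finite since $T_0$ is regular outside the origin. Let $H(z)$ be the Hilbert series of this module, and $H'(z)$ that of $E_0\otimes E_0$. The resolution of $E_0$ has $T_0(-i)^{2r}$ in degree $i$ and all differentials equal to $\phi_0$. The Hilbert series of $E_0$ is $2r/(1-z)^{2r}$. Tensoring the resolution with $E_0$ thus gives
\[
H'(z)-\frac{H(z)}{1+z}=\frac{4r^2}{(1+z)(1-z)^{2r}}\,.
\]
The series $H'(z)$ has no pole at $-1$, so $H(-1)=-4r^2/4^r=-1$. Hence $H(1)$ is odd.
\end{proof}

\begin{chunk}
\label{ch:projectors}
Let $\mathcal Q$ be the set of nonzero points $p\in k^{2r+1}$ at which $q+u^2$ vanishes, and $\langle-,-\rangle$ the polar form of $q+u^2$. One has
\[
\phi_0(p)\phi_0(p')+\phi_0(p')\phi_0(p)=\langle p,p'\rangle I_{2r}\,.
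\]
For $p\in\mathcal Q$ the form $\langle p,-\rangle$ is nonzero and $\phi_0(p)^2=0$. It follows that the kernel $K_p$ of $\phi_0(p)$ equals its image. If $p,p'\in\mathcal Q$ and $\langle p,p'\rangle\neq 0$, then $k^{2r}=K_p\oplus K_{p'}$, and the projection onto $K_{p'}$ along $K_p$ is
\[
\pi_{p,p'}\colonequals\phi_0(p')\phi_0(p)/\langle p,p'\rangle\,.
\]
\end{chunk}

\begin{lemma}
\label{le:span}
For each nonzero $e\in k^{2r}$, the vectors $\pi_{p,p'}(e)$ span $k^{2r}$.
\end{lemma}

\begin{proof}
The quadric $q+u^2=0$ is irreducible and rational, and lies in no hyperplane. As $k$ is infinite, a bilinear form that vanishes on all pairs in $\mathcal Q\times\mathcal Q$ with $\langle p,p'\rangle\ne 0$ is therefore zero. So it suffices to show that the vectors $\phi_0(p')\phi_0(p)e$ span $k^{2r}$, for $p,p'$ arbitrary in $k^{2r+1}$.

Write $e=(v,v')$ with $v,v'\in k^r$; by symmetry we may assume $v\ne0$. Write points as pairs $(X,u)$. Then
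\[
\phi_0(X,0)\phi_0(Y,0)=\diag(XY',X'Y)\,.
\]
For $r=1$ this can be $\diag(1,0)$. For $r=2$ and a column $y$, take $X=(y\,|\,0)$ and $Y=(0\,|\,y)$; then $X'Y=0$ and $XY'v=\det(v\,|\,y)\,y$. In either case the span contains $k^r\oplus 0$. Finally, $\phi_0(X,0)\phi_0(0,1)e=(-Xv',X'v)$, and $X'v$ is arbitrary.
\end{proof}

\section{A relative length}
\label{se:delta}

In this section and the next, $P$ and $Q$ are the modules of \ref{ch:PQ} over the ring
\[
S\colonequals A_g\qquad\text{with}\quad g\colonequals ts(s+t)\,.
\]
Set $\fp\colonequals(\bsx,u,s)$ and $T\colonequals S_\fp$. The prime $\fp$ is a generic point of the curve $V(\bsx,u,g)$. So $P$ and $Q$, regarded now as $T$-modules, are locally free on the punctured spectrum of $T$. Our aim is to extend the function $\ell(M\otimes P)-\ell(M\otimes Q)$ from modules of finite length to the category $\mathcal C$ of finitely generated $T$-modules annihilated by a power of $s$.

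\begin{chunk}
\label{ch:epsilon}
For modules $L\subseteq M$ in $\mathcal C$ set
\[
\kappa_P(L,M)\colonequals\ell_T\Ker(L\otimes_TP\to M\otimes_TP)\,.
\]
This is finite, as the kernel is a quotient of $\tor_1^T(M/L,P)$. Define $\kappa_Q$ in the same way and set $\varepsilon\colonequals\kappa_Q-\kappa_P$. By \ref{ch:PQ}(b) and (c), one has $\varepsilon(L,M)=0$ if $M/L$ has finite projective dimension, and also if $sM=0$.

For $L\subseteq L'\subseteq M$, the kernel-cokernel sequence of the composition $L\otimes P\to L'\otimes P\to M\otimes P$, and its analogue for $Q$, yield
\begin{equation}
\label{eq:cocycle}
\varepsilon(L,L')+\varepsilon(L',M)=\varepsilon(L,M)+\varepsilon(L'/L,M/L)\,.
\end{equation}
We set
\[
\delta(M)\colonequals\sum_{i\ge0}\varepsilon(s^{i+1}M,s^iM)\,.
\]
Thus $\delta(M)=\delta(sM)+\varepsilon(sM,M)$, and $\delta(M)=0$ when $sM=0$.
\end{chunk}

\begin{lemma}
\label{le:delta}
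For any modules $L\subseteq M$ in $\mathcal C$ one has
\[
\delta(M)=\delta(L)+\delta(M/L)+\varepsilon(L,M)\,.
\]
If $M$ has finite length, then $\delta(M)=\ell(M\otimes_TP)-\ell(M\otimes_TQ)$.
\end{lemma}

\begin{proof}
Let $o(M)$ be the least $i\ge 0$ with $s^iM=0$. First suppose $sM\subseteq L$, and induct on $o(L)+o(M)$. The case $M=0$ is trivial. Otherwise the induction hypothesis applies to $sM\subseteq L$, and gives $\delta(L)=\delta(sM)+\varepsilon(sM,L)$. As $\varepsilon(L/sM,M/sM)=0$, equation \eqref{eq:cocycle} gives
\[
\delta(M)=\delta(sM)+\varepsilon(sM,L)+\varepsilon(L,M)=\delta(L)+\varepsilon(L,M)\,.
\]

In general, induct on $o(M/L)$, the case $L=M$ being trivial. Set $L'\colonequals L+sM$. The case just treated, the induction hypothesis, and the definition of $\delta$ give, in this order,
\begin{align*}
\delta(M)&=\delta(L')+\varepsilon(L',M)\,,\\
\delta(L')&=\delta(L)+\delta(L'/L)+\varepsilon(L,L')\,,\\
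\delta(M/L)&=\delta(L'/L)+\varepsilon(L'/L,M/L)\,.
\end{align*}
The formula now follows from \eqref{eq:cocycle}.

On modules of finite length, $\ell(M\otimes P)-\ell(M\otimes Q)$ vanishes when $sM=0$ and satisfies the same recursion as $\delta$. So the two functions agree.
\end{proof}

\begin{lemma}
\label{le:three}
Let $H$ in $\mathcal C$ have finite projective dimension and a filtration with three factors, each isomorphic to $E\colonequals P/sP$. Then $\delta(H)$ is odd.
\end{lemma}

\begin{proof}
Set $\tau(M)\colonequals\ell\tor_1^T(M,P)+\ell\tor_1^T(M,Q)$. By \ref{ch:PQ}(b), this is the total length of the homology, over one period, of the complex defined by $\phi$ and $\psi$ on $M^{2r}$. An inclusion $L\subseteq M$ gives a cyclic six-term exact sequence in this homology. Its connecting maps have images $\Ker(L\otimes P\to M\otimes P)$ and $\Ker(L\otimes Q\to M\otimes Q)$. Therefore
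\[
\tau(M)=\tau(L)+\tau(M/L)-2(\kappa_P+\kappa_Q)(L,M)\,.
\]
Let $H_1\subset H_2\subset H$ be the filtration. Since $\tau(H)=0$, we get
\[
(\kappa_P+\kappa_Q)(H_1,H_2)+(\kappa_P+\kappa_Q)(H_2,H)=\tfrac32\,\tau(E)\,.
\]
By Lemma~\ref{le:delta}, the left side has the same parity as $\delta(H)=\varepsilon(H_1,H_2)+\varepsilon(H_2,H)$.

Now $T/sT$ is flat over $T_0$, and its closed fiber is the field $k(\!(t)\!)$. Also $E$ is the extension of $E_0$, and $\phi\equiv\psi\equiv\phi_0$ modulo $s$. So $\tau(E)$ is twice the length of $\tor_1^{T_0}(E_0,E_0)$, and that length is odd by Lemma~\ref{le:odd}.
\end{proof}

\section{A perfect module supported on two lines}
\label{se:lines}

The curve $V(\bsx,u,g)$ in $\spec S$ consists of three lines, on which $t$, $s$, and $s+t$ vanish respectively. We construct a module supported on the last two of them only.

\begin{theorem}
\label{th:lines}
There is a finitely generated $S$-module $\Lambda$ of finite projective dimension, supported on $V(\bsx,u,s(s+t))$ and finite free over $k\pos t$, such that
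\[
\ell_T(\Lambda_\fp\otimes_TP)\ne\ell_T(\Lambda_\fp\otimes_TQ)\,.
\]
\end{theorem}

The proof uses two facts from K-theory, which we recall first.

\begin{chunk}
\label{ch:K}
For a closed subset $D$ of a noetherian scheme $Y$, let $\kon YD$ be the Grothendieck group of perfect complexes on $Y$ that are exact outside $D$.
\begin{enumerate}[\quad\rm(1)]
\item For a closed subset $C\subseteq D$, the following sequence is exact \cite[Theorem~5.1]{TT}:
\[
\kon YC\lra\kon YD\lra\kon{Y\setminus C}{D\setminus C}\,.
\]
\item If $Y$ is affine and $\bsa\colonequals a_1,\dots,a_c$ is a regular sequence, then $\kon Y{V(\bsa)}$ is the Grothendieck group of the exact category of finitely generated modules that have finite projective dimension and are annihilated by a power of $(\bsa)$; see \cite[5.7]{TT}.
\end{enumerate}
The group in (2) is generated by those modules that have projective dimension at most $c$. Indeed, one lowers the projective dimension by passing to the kernel of a surjection from a sum of copies of the quotient by $a_1^n,\dots,a_c^n$.

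By (2), \ref{ch:epsilon}, and Lemma~\ref{le:delta}, the function $\delta$ induces a homomorphism
\[
\delta\colon\kon{\spec T}{V(s)}\lra\mathbb Z\,.
\]
\end{chunk}

\begin{proof}[Proof of Theorem~\ref{th:lines}]
Set $Y\colonequals\spec S$ and $a\colonequals s(s+t)$, and let $D\colonequals V(a)$ and $C\colonequals V(\bsx,u,a)$. The scheme $Y$ is regular at each point of $D\setminus C$. Consider
\[
H\colonequals\coker\big(saI_{2r}-\phi\colon S^{2r}\to S^{2r}\big)\,.
\]
By \ref{ch:PQ}(a), this matrix acts as $sa=s^2(s+t)$ on $P$ and as $sa+g=s(s+t)^2$ on $Q$. So it is injective, $H$ has projective dimension one, and there is an exact sequence
\begin{equation}
\label{eq:H}
0\lra Q/s(s+t)^2Q\lra H\lra P/s^2(s+t)P\lra0\,.
\end{equation}
Set $E_1\colonequals P/sP=Q/sQ$ and $E_2\colonequals P/(s+t)P=Q/(s+t)Q$; see \ref{ch:PQ}(c). These modules are supported on $D$, so they are perfect on $Y\setminus C$. In $\kon{Y\setminus C}{D\setminus C}$, the sequences \eqref{eq:H} and \ref{ch:PQ}(a) give
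\[
[H]=3[E_1]+3[E_2]\qquad\text{and}\qquad[(S/aS)^{2r}]=2[E_1]+2[E_2]\,.
\]
By \ref{ch:K}(1), the class $2[H]-3[(S/aS)^{2r}]$ in $\kon YD$ is therefore the image of a class $\xi$ in $\kon YC$.

Localize at $\fp$, where $s+t$ is a unit. By \eqref{eq:H}, Lemma~\ref{le:three} applies to $H_\fp$. Since $\delta(T/sT)=0$, we get
\[
\delta(\xi_\fp)=2\,\delta(H_\fp)\neq0\,.
\]
One has $C=V(\bsx,a)$, and $\bsx,a$ is a regular sequence of length $d$. By \ref{ch:K}, there is thus a module $\Lambda$ supported on $C$, of projective dimension at most $d$, with $\delta(\Lambda_\fp)\ne0$. This is the stated inequality, by Lemma~\ref{le:delta}. The module $\Lambda$ has positive depth, and $V(t)$ meets $C$ only at the closed point. So $t$ is a nonzerodivisor on $\Lambda$ and $\Lambda/t\Lambda$ has finite length; that is, $\Lambda$ is finite free over $k\pos t$.
\end{proof}

\section{Families with a linear special fiber}
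\label{se:linear}

From now on $P$ and $Q$ are the modules of \ref{ch:PQ} over the ring
\[
A\colonequals A_{s(s+t^2)}\,,
\]
whose maximal ideal we denote $\fm$. The result below provides the family described in the introduction.

\begin{theorem}
\label{th:family}
There exist an $A$-module $Z$ and integers $B\ge1$ and $j\ge3$ with the following properties.
\begin{enumerate}[\quad\rm(1)]
\item $Z$ is free of rank $2B$ over $k\pos t$, and $\beta^A_i(Z)=B\binom di$ for all $i$.
\item For $h\colonequals s-t^j$, the module $L\colonequals Z/hZ$ has finite length, and
\[
\ell(L\otimes_AP)\ne\ell(L\otimes_AQ)\,.
\]
\end{enumerate}
\end{theorem}

We obtain $Z$ from $\Lambda$ by adding some lines and changing the lattice. The next lemma tells us which lattice to take. Call a $T_0$-module $W$ of finite dimension over $k$ \emph{exact} if the kernel of $\phi_0$ on $W^{2r}=W\otimes_kk^{2r}$ equals its image. We then denote this kernel $K_W$; it has dimension $r\dim_kW$. By \ref{ch:projectors}, the residue field $k_p$ at a point $p\in\mathcal Q$ is exact.

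\begin{lemma}
\label{le:half}
Let $W$ be an exact module. After adding to $W$ finitely many direct summands $k_p$, with $p\in\mathcal Q$, there is a $k$-subspace $V\subseteq W$ such that $\phi_0$ induces a bijection $V^{2r}\to(W/V)^{2r}$.
\end{lemma}

\begin{proof}
It suffices to find $V$ with $W^{2r}=V^{2r}\oplus K_W$, for then $\phi_0$ maps $V^{2r}$ isomorphically onto $K_W$. We may assume $\dim_kW$ is even. For $V$ of half this dimension, the natural map
\[
\mu\colon V\otimes k^{2r}\lra (W\otimes k^{2r})/K_W
\]
has source and target of the same dimension. Assuming $\Ker\mu\ne0$, we show how to enlarge $W$ and $V$ so as to make the kernel smaller.

Pick a nonzero $\xi\in\Ker\mu$ and a linear form $\alpha$ on $V$ with $(\alpha\otimes1)(\xi)\ne0$. As $\mu$ is not surjective, Lemma~\ref{le:span} gives $w\in W$ and $p,p'\in\mathcal Q$, with $\langle p,p'\rangle\ne 0$, such that the map
\[
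\mu'\colon V\otimes k^{2r}\lra(W\otimes k^{2r})/K_W\,,\qquad\zeta\longmapsto w\otimes\pi_{p,p'}(\alpha\otimes1)(\zeta)\,,
\]
sends $\xi$ outside $\im\mu$. The rank of $\mu-\lambda\mu'$ then exceeds that of $\mu$ for all but finitely many $\lambda\in k$. Fix such a $\lambda$.

Replace $W$ by $W\oplus k_p\oplus k_{p'}$, and $V$ by the span of $(\lambda w,1,1)$ and the vectors $(v,\alpha(v),0)$ for $v\in V$. The kernel of the new map consists of the pairs $(\zeta,e)$ in $(V\otimes k^{2r})\oplus k^{2r}$ with
\[
\zeta+\lambda w\otimes e\in K_W\,,\qquad(\alpha\otimes1)(\zeta)+e\in K_p\,,\qquad e\in K_{p'}\,.
\]
The last two conditions say that $e=-\pi_{p,p'}(\alpha\otimes1)(\zeta)$. So the new kernel is isomorphic to $\Ker(\mu-\lambda\mu')$, which is smaller than $\Ker\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:family}]
Set $g\colonequals ts(s+t)$ and let $\Lambda$ be as in Theorem~\ref{th:lines}. The $S$-module $\Lambda/t\Lambda$ has finite projective dimension, and $\phi_g\equiv\psi_g\equiv\phi_0$ modulo $t$. So $\Lambda/t\Lambda$ is an exact $T_0$-module, by \ref{ch:PQ}(b). Apply Lemma~\ref{le:half} to it. Lift each added summand $k_p$ to a copy of $k\pos t$ on which $(\bsx,u)$ acts as $p$ and $s$ acts as $0$, and let $\Lambda'$ be the direct sum of $\Lambda$ and these modules. Then $\Lambda'$ is a $k\pos t[\bsx,u,s]$-module annihilated by $f_g$, and $W\colonequals\Lambda'/t\Lambda'$ has a subspace $V$ as in the lemma. Set $B\colonequals\dim_kV$, so that $\dim_kW=2B$.

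Let $Z\subseteq\Lambda'$ be the preimage of $V$; it is free of rank $2B$ over $k\pos t$. The substitution
\[
(\bsx,u,s,t)\longmapsto(t\bsx,tu,ts,t)
\]
takes the equation of $A$ to $t^2f_g$, and the matrices presenting $P$ and $Q$ to $t\phi_g$ and $t\psi_g$. We use it to make $Z$ an $A$-module. This is possible because the four substituted elements map $Z$ into $t\Lambda'\subseteq Z$, and $t\Lambda'$ into $t^2\Lambda'\subseteq tZ$.

(1) Set $\overline A\colonequals A/tA$ and $\overline Z\colonequals Z/tZ$. There is an exact sequence
\begin{equation}
\label{eq:Zbar}
0\lra W/V\lra\overline Z\lra V\lra0
\end{equation}
whose outer terms are both isomorphic to $k^B$ as $\overline A$-modules. On $\overline Z^{2r}$ the matrices presenting $P$ and $Q$ both act through the bijection $V^{2r}\to(W/V)^{2r}$. Hence $\tor_i^{\overline A}(\overline Z,P/tP)=0$ for all $i\ge1$. If two finitely generated modules over a hypersurface have $\tor_i=0$ for all $i\gg0$, then one of them has finite projective dimension \cite[Theorem~1.9]{HW}. This is not so of $P/tP$, so it is so of $\overline Z$.

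The ring $\overline A$ is a hypersurface of dimension $d$ and multiplicity two. So its residue field has Poincar\'e series $(1+z)^d/(1-z)$, and \eqref{eq:Zbar} gives
\[
\beta^{\overline A}_i(\overline Z)\ge B\beta^{\overline A}_i(k)-B\beta^{\overline A}_{i-1}(k)=B\binom di\,.
\]
The reverse inequality is \eqref{eq:main} for $\overline Z$, which holds over hypersurfaces \cite[Theorem~3.8]{IMW}. It remains to note that $\beta_i^A(Z)=\beta_i^{\overline A}(\overline Z)$.

(2) Set $K\colonequals k(\!(t)\!)$. On the $K$-vector space $Z[1/t]=\Lambda'[1/t]$, the original action of $s$ has eigenvalues among $0$ and $-t$. The corresponding eigenvalues of $h\in A$ are $-t^j$ and $-t^2-t^j$, of orders $j$ and $2$. In particular $h$ is injective on $Z$, and $L$ has finite length.

Since $\tor_1^A(\overline Z,P)=0$, the module $Z\otimes_AP$ is free over $k\pos t$. After inverting $t$ it is the cokernel of $\phi_g$ on $\Lambda'[1/t]^{2r}$. Let $m_0(P)$ and $m_1(P)$ be the dimensions of the generalized eigenspaces of $s$ on this cokernel, for $0$ and $-t$ respectively. The length of $L\otimes_AP$ is the order of the determinant of $h$ on $Z\otimes_AP$, so
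\[
\ell(L\otimes_AP)=j\,m_0(P)+2\,m_1(P)\,.
\]
The same holds for $Q$. The summands added to $\Lambda$ contribute equally to $m_0(P)$ and $m_0(Q)$, because $g$ annihilates them. So $m_0(P)\ne m_0(Q)$ by Theorem~\ref{th:lines}, and (2) holds for all $j\ge3$ with at most one exception.
\end{proof}

\section{Maximal Cohen-Macaulay modules}
\label{se:mcm}

Fix $Z$, $B$, $h$, and $L$ as in Theorem~\ref{th:family}. The $A$-module $L$ has finite projective dimension, so \ref{ch:PQ}(a) and (b) give $\ell(L\otimes P)+\ell(L\otimes Q)=2r\ell(L)$. Interchanging the names of $P$ and $Q$ if necessary, we have
\[
\theta\colonequals\ell(L\otimes_AP)-r\,\ell(L)<0\,.
\]
Set $\eta\colonequals(d-1)(\ell(L)-2B)$. The point of the next result is that $\theta$ and $\eta$ do not depend on $b$. Determinants are computed over the fraction field of $A$.

\begin{theorem}
\label{th:mcm}
For each integer $b\ge d$ there are an integer $a\ge1$ and an endomorphism $\Phi$ of $P^b\oplus A^a$ whose determinant $w$ is a nonzero element of $\fm$, and such that $R_0\colonequals A/wA$ and $N\colonequals\coker\Phi$ have the following properties.
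\begin{enumerate}[\quad\rm(1)]
\item $N$ is a maximal Cohen-Macaulay $R_0$-module, and $e(N)=e(R_0)$.
\item One has
\[
\ell(Z\otimes_AR_0)=Be(R_0)+\eta\qquad\text{and}\qquad\ell(Z\otimes_AN)=Be(R_0)+\eta+b\theta\,.
\]
\item When $r=2$, assertions {\rm(1)} and {\rm(2)} hold also with $\Hom_{R_0}(N,R_0)$ in place of $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ring $D\colonequals(A/hA)[1/t]$ has dimension $d-1$. The curve $V(\bsx,u,s(s+t^2))$ meets $V(h)$ only at the closed point, so $P\otimes_AD$ is projective of rank $r$. By Serre's theorem \cite{Serre}, a projective module whose rank exceeds the dimension of the ring has a free summand of rank one. Hence $P^b\otimes_AD$ has a free summand of rank
\[
a\colonequals rb-(d-1)\,.
\]
Clear denominators in the inclusion of this summand and in a retraction onto it, and lift both maps to $A$; the retraction lifts because $\Ext^1_A(P,A)=0$. As $t$ is a nonzerodivisor on $A/hA$, we obtain an integer $n\ge1$ and maps
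\[
\sigma\colon A^a\to P^b\,,\qquad\rho\colon P^b\to A^a\,,\qquad\gamma\colon A^a\to A^a
\]
with $\rho\sigma-h\gamma=t^nI_a$. Set
\[
\Phi\colonequals\begin{pmatrix}h&\sigma\\ \rho&\gamma\end{pmatrix}.
\]
Once $h$ is inverted, block row and column operations reduce $\Phi$ to
\begin{equation}
\label{eq:schur}
\diag(h,\ \gamma-h^{-1}\rho\sigma)=\diag(h,\ -t^n/h)\,.
\end{equation}
Thus $w=\pm h^{rb-a}t^{na}=\pm h^{d-1}t^{na}$.

(1) The map $\Phi$ is an injective endomorphism of a maximal Cohen-Macaulay $A$-module, and it is not surjective. So $N$ is Cohen-Macaulay of dimension $d$. At each prime of height one, $A$ localizes to a discrete valuation ring. There $N$ is annihilated by $w$ and has the same length as $R_0$. Hence $wN=0$, and the associativity formula for multiplicities gives
\[
e(N)=e(R_0)=(d-1)\,e(A/hA)+na\,e(A/tA)=2(d-1)+2na\,.
\]

(2) The modules $Z$ and $Z\otimes_AP$ are finite free over $k\pos t$. The length of the cokernel of an injective endomorphism of such a module is the order of its determinant. This gives
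\[
\ell(Z/wZ)=(d-1)\ell(L)+2Bna=Be(R_0)+\eta\,.
\]
The module $Z\otimes_AN$ is the cokernel of $\Phi$ on $(Z\otimes_AP)^b\oplus Z^a$. The element $h$ becomes invertible on this module when $t$ is inverted, so \eqref{eq:schur} computes the determinant, and we get
\begin{align*}
\ell(Z\otimes_AN)&=b\,\ell(L\otimes_AP)+a\big(2Bn-\ell(L)\big)\\
&=b\theta+(d-1)\ell(L)+2Bna\,.
\end{align*}

(3) One has $\Hom_{R_0}(N,R_0)\cong\Ext^1_A(N,A)\cong\coker\Phi^*$. By \ref{ch:PQ}(d), we may regard $\Phi^*$ as an endomorphism of $P^b\oplus A^a$. It has the same form as $\Phi$, with $\rho^*,\sigma^*,\gamma^*$ in place of $\sigma,\rho,\gamma$, and with the same $n$. So the arguments above apply to it.
\end{proof}

\section{The examples}
\label{se:examples}

It remains to pass from modules to rings. We keep the notation of Section~\ref{se:mcm}, and choose $b$ so large that
\[
2\eta+b\theta<0\,.
\]

\begin{chunk}
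\label{ch:rings}
Let $R$ be a module-finite local $R_0$-algebra with residue field $k$. Assume that $R$ is maximal Cohen-Macaulay over $R_0$ and that its maximal ideal is integral over $\fm R$. Then $R$ is a complete Cohen-Macaulay ring of dimension $2r+1$, and $e(R)$ is its multiplicity as an $R_0$-module.

Let $F$ be the minimal free resolution of $Z$ over $A$. The complex $F\otimes_AR$ is minimal, has length $\dim R$, and has homology of finite length. By the acyclicity lemma it resolves $M\colonequals Z\otimes_AR$. Thus $M$ has finite length and
\[
\beta^R_i(M)=B\binom{2r+1}{i}\quad\text{for all $i$.}
\]
\end{chunk}

\begin{chunk}
\label{ch:tensor}
Let $(R,M)$ and $(R',M')$ each consist of a complete Cohen-Macaulay local $k$-algebra with residue field $k$ and a module of finite length and finite projective dimension. Consider the module $M\otimes_kM'$ over $R\mathbin{\widehat\otimes}_kR'$. The tensor product of the minimal resolutions resolves it, and the associated graded ring is the tensor product of those of $R$ and $R'$. So lengths, multiplicities, and Poincar\'e series multiply. The new ring is Cohen-Macaulay, and it is Gorenstein if $R$ and $R'$ are.

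Taking $(R',M')=(k\pos z,k)$ shows that an example as in Theorem~\ref{intro:cm} gives one in every larger dimension, with the same $B$, $\ell(M)$, and $e(R)$.
\end{chunk}

\begin{proof}[Proof of Theorem~\ref{intro:cm}]
Take $r=1$ and let $R$ be the trivial extension $R_0\ltimes N$. It is as in \ref{ch:rings}, and Theorem~\ref{th:mcm} gives $e(R)=2e(R_0)$ and
\[
\ell_R(M)=\ell(Z\otimes_AR_0)+\ell(Z\otimes_AN)=Be(R)+2\eta+b\theta<Be(R)\,.
\]
This settles dimension three, and \ref{ch:tensor} does the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:gor}]
Take $r=2$, set $R_1\colonequals R_0\ltimes N$, and let $R$ be the trivial extension of $R_1$ by its canonical module $\Hom_{R_0}(R_1,R_0)$. Then $R$ is Gorenstein of dimension five \cite[Theorem~3.3.6]{BH} and is as in \ref{ch:rings}. As an $R_0$-module it is $R_0^2\oplus N\oplus\Hom_{R_0}(N,R_0)$. By Theorem~\ref{th:mcm},
\[
\ell_R(M)=Be(R)+4\eta+2b\theta\,,
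\]
so the ratio $\lambda\colonequals\ell_R(M)/Be(R)$ is less than one. Given $d\ge5$, apply \ref{ch:tensor} to $\lfloor d/5\rfloor$ copies of $(R,M)$, and adjoin variables to reach dimension $d$. The ratio becomes $\lambda^{\lfloor d/5\rfloor}$, so one can take $c\colonequals\lambda^{1/9}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:normal}]
Take $r=1$. We first check that the construction survives a perturbation of $\Phi$. Set $G\colonequals P^b\oplus A^a$. Let $\Phi'$ be congruent to $\Phi$ modulo $\fm^m\End(G)$, for a large integer $m$, and set $w'\colonequals\det\Phi'$.

As $A$ is normal, the determinant of a linear combination of generators of $\End(G)$ is a polynomial over $A$ in the coefficients. So $w'\equiv w$ modulo $\fm^m$. The associated graded ring of $A$ is a domain, and $w$ and $w'$ have the same order, so $e(A/w'A)=e(R_0)$. By Nakayama's lemma, $w'Z=wZ$, and $\Phi'$ and $\Phi$ have the same image on $Z\otimes_AG$. Thus (1) and (2) of Theorem~\ref{th:mcm}, and with them \ref{ch:rings}, hold for $R_0'\colonequals A/w'A$ and $N'\colonequals\coker\Phi'$.

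The ring $A$ and the module $G$ are defined by polynomials. So they are the completions at the origin of an affine variety $Y$ of dimension four and a coherent sheaf $\mathcal G$ on it. Outside a curve $C$ through the origin, $Y$ is smooth and $\mathcal G$ is locally free. Choose an endomorphism of $\mathcal G$ congruent to $\Phi$ as above. Add to it a general element of a finite-dimensional space of generators of $\fm^m\End(\mathcal G)$, and call the result $\Phi'$.

These generators span the fibers of $\mathcal End(\mathcal G)$ on $Y\setminus C$. By generic smoothness, in $Y\setminus C$ the locus where $\Phi'$ has corank one is smooth of dimension three. The locus of larger corank has codimension at least four, and so is finite. Moreover $w'$, like $w$, does not vanish identically on either branch of $C$. After shrinking $Y$, the divisor $Y_0$ defined by $w'$ is therefore smooth outside the origin, and $\mathcal N\colonequals\coker\Phi'$ is invertible on $Y_0$ outside the origin.

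Make $\mathcal O_{Y_0}\oplus\mathcal N$ an algebra by means of a general element of a finite-dimensional space of generators of $\fm^2\Hom(\mathcal N\otimes\mathcal N,\mathcal O_{Y_0})$. The product is commutative and associative because $\mathcal N$ is torsion-free of rank one. Outside the origin this is a double cover whose branch divisor is smooth, by Bertini's theorem, so the cover is smooth there. Its completion $R\colonequals R_0'\oplus N'$ is local and has an isolated singularity. Its maximal ideal is integral over $\fm R$, since $(N')^2\subseteq\fm^2R_0'$. Being Cohen-Macaulay of dimension three, $R$ is a normal domain. The computation in the proof of Theorem~\ref{intro:cm} gives $\ell_R(Z\otimes_AR)<Be(R)$.
\end{proof}

We end by comparing these examples with two further results of \cite{IMW}.

\begin{chunk}
Let $R$ and $M$ be as in Theorem~\ref{intro:cm}. Over $R\pos{z_1,\dots,z_m}$, the module $M\pos{z_1,\dots,z_m}$ is perfect of dimension $m$. It needs $B$ generators and has multiplicity $\ell_R(M)<Be(R)$. So the inequality $e(M)\ge\nu_R(M)e(R)$ for perfect modules, which \cite[Proposition~3.9]{IMW} derives from \eqref{eq:main}, fails for modules of every dimension.
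\end{chunk}

\begin{chunk}
The ring $R_0$ is a strict complete intersection of codimension two: its equations have initial forms $q+u^2$ and $\pm s^{d-1}t^{na}$, where $d=\dim R_0$. So \eqref{eq:main} holds over $R_0$. However, once $\eta+b\theta<0$, Theorem~\ref{th:mcm} shows that the version of \eqref{eq:main} with coefficients in $N$, namely \cite[(3.4)]{IMW}, fails for the short complex $F\otimes_AR_0$. By the main theorem of \cite[\S5]{IMW}, the class of the maximal Cohen-Macaulay module $N$ is therefore not a lim Ulrich point, although the class of $R_0$ is one.
\end{chunk}

\end{document}
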